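\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\mid}{\::\:}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}

\begin{document}

\title[Operator ideals in Lorentz spaces]
{Operator ideals in Lorentz sequence spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the results of Kami\'nska, Popov, Spinu, Tcaciuc, and Troitsky on closed ideals of operators on a Lorentz sequence space, including their description of the greatest proper ideal, from one elementary lemma. The lemma also proves their conjecture on the immediate successor of the compact operators.
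\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ideals}
The subject of this note is the lattice of closed two-sided ideals in the algebra $L(d_{w,p})$ of bounded operators on a Lorentz sequence space. Scalars are real or complex, and subspaces are closed.

On $\ell_p$, $1\le p<\infty$, the compact operators form the only non-zero proper closed ideal \cite{Calk,GMF}. Kami\'nska, Popov, Spinu, Tcaciuc, and Troitsky~\cite{KPSTT} found several further ideals in $L(d_{w,p})$, determined their relative position, and identified the greatest proper ideal. Related results were later obtained for certain Orlicz spaces in~\cite{LSZ} and for Garling spaces in~\cite{W1}, and more closed ideals in $L(d_{w,p})$ were constructed in \cite{W1,W2}. Our aim is to prove the results of~\cite{KPSTT} directly from the definition of the norm.

An operator $S$ \term{factors through} an operator $T$ if $S=BTA$ for some bounded operators $A$ and $B$ between the appropriate spaces. We call $T$ \term{strictly singular} if it is not bounded below on any infinite-dimensional subspace, and \term{$Y$-strictly singular} if it is not bounded below on any subspace isomorphic to~$Y$. It is \term{finitely strictly singular} if, for each $c>0$, the subspaces on which $\norm{Tx}\ge c\norm{x}$ have uniformly bounded finite dimension.

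For closed ideals, $J_1\wedge J_2$ stands for $J_1\cap J_2$ and $J_1\vee J_2$ for $\overline{J_1+J_2}$. If $J_1\subsetneq J_2$ and no closed ideal lies strictly between them, $J_2$ is an \term{immediate successor} of~$J_1$. We take for granted that the compact operators and the strictly singular operators form closed ideals, and that on a space with a basis the former is the least non-zero closed ideal.

\subsection{Block sequences}
Let $E$ be a Banach space with a 1-unconditional basis. We write $x(i)$ for the $i$-th coordinate of $x\in E$, and $x|_F$ for the vector which agrees with $x$ on $F$ and vanishes elsewhere. A \term{block sequence} is a sequence of non-zero vectors supported on successive finite intervals. We need the following form of the gliding hump argument of Bessaga and Pe\l czy\'nski~\cite{BP}.

\begin{lemma}\label{hump}
Suppose that $y_n\to0$ coordinate-wise in $E$ and $\inf_n\norm{y_n}>0$. Then there are a subsequence $(y_{n_k})$, a block sequence $(u_k)$, and an invertible $U\in L(E)$ such that $Uu_k=y_{n_k}$ for all $k$ and $\norm{y_{n_k}-u_k}\to0$.
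\end{lemma}

\begin{proof}
Let $2\delta=\inf_n\norm{y_n}$ and $n_0=m_0=0$. Choosing first $n_k>n_{k-1}$ and then $m_k>m_{k-1}$ large enough, we arrange that $u_k=y_{n_k}|_{(m_{k-1},m_k]}$ satisfies $\norm{y_{n_k}-u_k}<2^{-k}\delta$. Since $\norm{u_k}>\delta$, there is a functional $g_k$, depending only on the coordinates in $(m_{k-1},m_k]$, with $g_k(u_k)=1$ and $\norm{g_k}\le1/\delta$. Put $Ux=x+\sum_kg_k(x)(y_{n_k}-u_k)$. Then $Uu_k=y_{n_k}$ and $\norm{U-I}<1$.
\end{proof}

\subsection{Lorentz sequence spaces}
Fix $1\le p<\infty$ and weights $1=w_1\ge w_2\ge\dots>0$ which tend to zero and are not summable. Their partial sums $s_n=w_1+\dots+w_n$, with $s_0=0$, satisfy
$$
s_n\to\infty\qquad\text{and}\qquad s_n/n\to0.
$$
For $x\in c_0$, let $x^*$ be the non-increasing rearrangement of $\abs{x}$, and put
\begin{equation}\label{norm}
\norm{x}^p=\sum_{i=1}^\infty w_i\,x^*(i)^p
=\sup_\sigma\sum_{i=1}^\infty w_i\,\abs{x(\sigma(i))}^p.
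\end{equation}
Here $\sigma$ runs over the injections of $\mathbb N$ into itself, and the second equality is the rearrangement inequality. The \term{Lorentz sequence space} $d_{w,p}$ consists of those $x$ for which this norm is finite. Its unit vectors $(e_n)$ form a 1-symmetric basis. The unit vectors of $\ell_p$ are denoted by $(f_n)$, and the \term{formal identity} $j\colon\ell_p\to d_{w,p}$ is the contraction with $jf_n=e_n$. For $\varepsilon>0$, the vector $\abs{x}\wedge\varepsilon$ has coordinates $\min\{\abs{x(i)},\varepsilon\}$.

We record three consequences of the definition.

\begin{remark}\label{weakly-null}
We have $e_n\to0$ weakly. Indeed, if a functional $g$ satisfies $\abs{g(e_i)}\ge\delta>0$ for $n$ indices~$i$, then evaluating $g$ at a suitable combination of these $e_i$ with unimodular coefficients gives $n\delta\le\norm{g}s_n^{1/p}\le\norm{g}s_n$. This fails for large~$n$.
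\end{remark}

\begin{remark}\label{counting}
If $n$ coordinates of $x$ have modulus at least~$\varepsilon$, then $\varepsilon^ps_n\le\norm{x}^p$. So, for a fixed $\varepsilon>0$, the number of such coordinates is uniformly bounded on each bounded subset of~$d_{w,p}$.
\end{remark}

\begin{remark}\label{upper}
By~\eqref{norm}, disjointly supported vectors satisfy $\norm{x+y}^p\le\norm{x}^p+\norm{y}^p$. Hence every bounded block sequence is the image of $(f_k)$ under an operator in $L(\ell_p,d_{w,p})$. By Lemma~\ref{hump}, every seminormalized coordinate-wise null sequence in $d_{w,p}$ has a subsequence with this property. The property passes to all further subsequences.
\end{remark}

\subsection{Outline of the results}
Let $\mathcal K$, $\mathcal{SS}$, and $\mathcal{SS}_{d_{w,p}}$ be the sets of compact, strictly singular, and $d_{w,p}$-strictly singular operators in $L(d_{w,p})$. Let $J^{\ell_p}$ and $J^j$ consist of the operators in $L(d_{w,p})$ which factor through the identity of $\ell_p$ and through~$j$, respectively. We prove the main result of~\cite{KPSTT} in the following form, in which ideals need not be closed.

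\begin{theorem}\label{main}
The following statements hold for all $w$ and~$p$.
\begin{enumerate}
\item\label{main-top} $\mathcal{SS}_{d_{w,p}}$ is the greatest proper ideal in $L(d_{w,p})$. It is closed, and it consists exactly of the operators $T$ with $Te_n\to0$.
\item\label{main-middle} $J^{\ell_p}$ is the least ideal not contained in $\mathcal{SS}$, and it is proper.
\item\label{main-bottom} $J^j$ is the least ideal not contained in $\mathcal K$, and $J^j\subseteq J^{\ell_p}\cap\mathcal{SS}$.
\end{enumerate}
\end{theorem}

The theorem yields the diagram of~\cite{KPSTT}, with its second link strengthened:
$$
\xymatrix@R=2pt@C=11pt{
&&&&\mathcal{SS}\ar@{=>}[dr]&&&\\
\{0\}\ar@{=>}[r]&\mathcal K\ar@{=>}[r]&\overline{J^j}\ar[r]&
\overline{J^{\ell_p}}\wedge\mathcal{SS}\ar@{:>}[dr]\ar[ur]&&
\overline{J^{\ell_p}}\vee\mathcal{SS}\ar[r]&
\mathcal{SS}_{d_{w,p}}\ar@{=>}[r]&L(d_{w,p})\\
&&&&\overline{J^{\ell_p}}\ar[ur]&&&}
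$$
Plain arrows are inclusions, the dotted arrow points to an immediate successor, and solid double arrows point to the only immediate successor. Indeed, by \eqref{main-bottom} and~\eqref{main-middle}, the least closed ideals properly containing $\mathcal K$ and $\mathcal{SS}$ are $\overline{J^j}$ and $\overline{J^{\ell_p}}\vee\mathcal{SS}$. By~\eqref{main-middle}, a closed ideal properly contained in $\overline{J^{\ell_p}}$ lies in $\mathcal{SS}$, which gives the dotted arrow. The last two arrows come from~\eqref{main-top}. The arrow $\mathcal K\Longrightarrow\overline{J^j}$ is Conjecture~4.5 of~\cite{KPSTT}, proved there for spaces with exactly two non-equivalent symmetric basic sequences. The general case is recorded as open in \cite[Section~2]{W1}, and we know of no earlier solution.

The proof in~\cite{KPSTT} that $\mathcal{SS}_{d_{w,p}}$ is the greatest proper ideal has three components. These are the domination results for block sequences from~\cite{ACL}, a passage to compact restrictions which gives closure under addition, and the theorem that every copy of $d_{w,p}$ in $d_{w,p}$ contains a complemented copy \cite[Corollary~12]{CL}. The same scheme is followed in~\cite{W1}. There is also a general argument for symmetric bases, which goes back to~\cite{CL2} and is presented in \cite[Sections 2.2 and~3.1]{AK}. It shows that the operators through which the identity does not factor, a set introduced in~\cite{DJ}, form the greatest proper ideal. That argument does not identify the ideal with $\mathcal{SS}_{d_{w,p}}$ or give the test $Te_n\to0$.

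We replace the three components with Lemma~\ref{key}: a coordinate-wise null sequence which is not norm null has a subsequence that some operator \emph{on the whole space} sends to $(e_k)$. This asks for less than equivalence to a known basis and a projection onto the span, so the operator can simply be written down. It is nevertheless all that a factorization needs. Lemma~\ref{hump}, Remark~\ref{weakly-null}, Lemma~\ref{key}, and Theorem~\ref{greatest} make up the entire proof that $\mathcal{SS}_{d_{w,p}}$ is the greatest proper ideal.

The three parts of Theorem~\ref{main} are proved in Sections \ref{sec-top}, \ref{sec-middle}, and~\ref{sec-bottom}. We also recover the other results announced in the introduction of~\cite{KPSTT}: the descriptions of the Dunford--Pettis, finitely strictly singular, and weakly compact operators (Theorems \ref{test}, \ref{FSS}, and~\ref{wc}) and two approximation results for $p=1$ (Corollary~\ref{approx}). No result of \cite{ACL,CL,KPSTT} is assumed, and Rosenthal's $\ell_1$-theorem is not used.

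\section{Operators sending a sequence to a unit vector basis}\label{sec-key}

The ideas behind the next lemma are classical. Part~\eqref{key-flat} is an operator version of the fact that seminormalized blocks with coefficients tending to zero have a subsequence spanning a complemented copy of~$\ell_p$; see \cite[Lemma~1]{ACL}, \cite[Lemma~15]{CL}, and \cite[Proposition~4.e.3]{LT}. The division into small and large coefficients in part~\eqref{key-all} also comes from \cite{ACL,CL}. The point here is that, after composing with~$j$, both cases have the same conclusion.

\begin{lemma}\label{key}
Suppose that $y_n\to0$ coordinate-wise in~$d_{w,p}$.
\begin{enumerate}
\item\label{key-flat} If $\bignorm{\abs{y_n}\wedge\varepsilon_n}\not\to0$ for some positive numbers $\varepsilon_n\to0$, then there are a subsequence $(y_{n_k})$ and $B\in L(d_{w,p},\ell_p)$ with $By_{n_k}=f_k$ for all~$k$.
\item\label{key-all} If $\norm{y_n}\not\to0$, then there are a subsequence $(y_{n_k})$ and $B\in L(d_{w,p})$ with $By_{n_k}=e_k$ for all~$k$.
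\end{enumerate}
\end{lemma}

\begin{proof}
In either part, pass to a subsequence along which the norms in the hypothesis stay away from zero, and take $(u_k)$ and $U$ from Lemma~\ref{hump}. Both hypotheses survive norm null perturbations, and if $B$ works for $(u_k)$ then $BU^{-1}$ works for $(y_n)$. So we may assume that $(y_n)$ is a block sequence.

\eqref{key-flat} We may assume that $\bignorm{\abs{y_n}\wedge\varepsilon_n}\ge2\delta>0$ for all~$n$. For each fixed $N\ge0$ and all large~$n$,
$$
\sum_{i>N}w_i\,y_n^*(i)^p\ge(2\delta)^p-s_N\varepsilon_n^p>\delta^p.
$$
Starting with $n_0=N_0=0$, choose $n_k>n_{k-1}$ for which this holds with $N=N_{k-1}$, and let $N_k$ be the size of the support of~$y_{n_k}$. Then $N_k>N_{k-1}$, so the intervals $I_k=(N_{k-1},N_k]$ partition~$\mathbb N$. List the support of $y_{n_k}$ so that $\abs{y_{n_k}}$ is non-increasing along the list, and for $i\in I_k$ let $\sigma(i)$ be the $i$-th point listed. The supports are disjoint, so $\sigma$ is injective. By~\eqref{norm},
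$$
Dx=\bigl(w_i^{1/p}\,x(\sigma(i))\bigr)_{i=1}^\infty
$$
defines a contraction $D\colon d_{w,p}\to\ell_p$. The vector $Dy_{n_k}$ is supported on $I_k$ and has norm greater than~$\delta$. Take $g_k\in\ell_p^*$ with $g_k(Dy_{n_k})=1$ and $\norm{g_k}\le1/\delta$, and put $Bx=\sum_kg_k\bigl((Dx)|_{I_k}\bigr)f_k$. Then $\norm{B}\le1/\delta$ and $By_{n_k}=f_k$.

\eqref{key-all} If $\norm{y_n}_\infty\to0$, apply \eqref{key-flat} with $\varepsilon_n=\norm{y_n}_\infty$ and compose with~$j$. Otherwise there are $\delta>0$, a subsequence $(y_{n_k})$, and indices $i_k$ with $\abs{y_{n_k}(i_k)}\ge\delta$. Put
$$
Bx=\sum_{k=1}^\infty\frac{x(i_k)}{y_{n_k}(i_k)}\,e_k.
$$
The $i_k$ are distinct, so $\norm{B}\le1/\delta$, and disjointness gives $By_{n_k}=e_k$.
\end{proof}

\section{$d_{w,p}$-strictly singular operators}\label{sec-top}

This section proves Theorem~\ref{main}\eqref{main-top}. The results are Theorems 5.3, 5.5, and~5.7 of~\cite{KPSTT}.

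\begin{theorem}\label{greatest}
For $T\in L(d_{w,p})$, the following are equivalent:
\begin{enumerate}
\item\label{g-fix} $T\notin\mathcal{SS}_{d_{w,p}}$;
\item\label{g-seq} $TAe_n\not\to0$ for some $A\in L(d_{w,p})$;
\item\label{g-id} the identity of $d_{w,p}$ factors through~$T$.
\end{enumerate}
Consequently, $\mathcal{SS}_{d_{w,p}}$ is closed and is the greatest proper ideal in $L(d_{w,p})$.
\end{theorem}

\begin{proof}
\eqref{g-fix}$\Rightarrow$\eqref{g-seq} Let $A$ be an isomorphism of $d_{w,p}$ onto a subspace on which $T$ is bounded below.

\eqref{g-seq}$\Rightarrow$\eqref{g-id} The sequence $(TAe_n)$ is weakly null by Remark~\ref{weakly-null}, so Lemma~\ref{key}\eqref{key-all} gives $B$ with $BTAe_{n_k}=e_k$. Thus $BTAS=I$, where $S$ is the isometry $e_k\mapsto e_{n_k}$.

\eqref{g-id}$\Rightarrow$\eqref{g-fix} If $BTA=I$, then $A$ is an isomorphic embedding and $T$ is bounded below on its range.

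We have shown that
\begin{equation}\label{description}
\mathcal{SS}_{d_{w,p}}=\bigl\{T\mid TAe_n\to0\text{ for every }A\in L(d_{w,p})\bigr\}.
\end{equation}
The right-hand side is a closed linear subspace, is stable under multiplication on either side, and does not contain~$I$. By~\eqref{g-id}, an operator outside it belongs to no proper ideal.
\end{proof}

\begin{remark}
The complementation theorem \cite[Corollary~12]{CL} is now a consequence. If $T\in L(d_{w,p})$ is an isomorphic embedding, write $BTA=I$. Then $TAB$ is a projection onto a copy of $d_{w,p}$ inside the range of~$T$.
\end{remark}

The next lemma will show that it suffices to take $A=I$ in~\eqref{description}.

\begin{lemma}\label{small}
Let $R$ be an operator from $d_{w,p}$ to a Banach space with $Re_n\to0$, and let $(x_n)$ be bounded and coordinate-wise null in~$d_{w,p}$. Then, for every $\varepsilon>0$,
$$
\limsup_n\norm{Rx_n}\le\norm{R}\,\limsup_n\bignorm{\abs{x_n}\wedge\varepsilon}.
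$$
If $Rx_n\not\to0$, then some $B\in L(d_{w,p},\ell_p)$ sends a subsequence of $(x_n)$ to $(f_k)$.
\end{lemma}

\begin{proof}
The sets $F_n=\{i\mid\abs{x_n(i)}>\varepsilon\}$ have bounded size by Remark~\ref{counting}, and each $i$ belongs to only finitely many of them. Hence $\norm{R(x_n|_{F_n})}\le\norm{x_n}\sum_{i\in F_n}\norm{Re_i}\to0$. The rest of $x_n$ has modulus at most $\abs{x_n}\wedge\varepsilon$, and the inequality follows. If $Rx_n\not\to0$, the inequality lets us choose $n_1<n_2<\cdots$ with $\inf_k\bignorm{\abs{x_{n_k}}\wedge\frac1k}>0$, and Lemma~\ref{key}\eqref{key-flat} applies.
\end{proof}

An operator is \term{Dunford--Pettis} if it takes weakly null sequences to norm null sequences.

\begin{theorem}\label{test}
Let $T\in L(d_{w,p})$. Then $T\in\mathcal{SS}_{d_{w,p}}$ if and only if $Te_n\to0$. For $p=1$, these conditions hold if and only if $T$ is Dunford--Pettis.
\end{theorem}

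\begin{proof}
If $T$ belongs to $\mathcal{SS}_{d_{w,p}}$ or is Dunford--Pettis, then $Te_n\to0$, by~\eqref{description} or by Remark~\ref{weakly-null}.

Conversely, let $Te_n\to0$. If $TAe_n\not\to0$ for some~$A$, then Lemma~\ref{small} gives $B$ with $BAe_{n_k}=f_k$. Summing over $k\le m$, we get $m\le\norm{BA}^ps_m$ for all~$m$, which contradicts $s_m/m\to0$. So $T\in\mathcal{SS}_{d_{w,p}}$. Now let $p=1$ and $x_n\to0$ weakly. If $Tx_n\not\to0$, the same lemma gives $Bx_{n_k}=f_k$, although $(f_k)$ is not weakly null in~$\ell_1$. So $T$ is Dunford--Pettis.
\end{proof}

\section{Strictly singular operators}\label{sec-middle}

We turn to Theorem~\ref{main}\eqref{main-middle}. As in~\cite{KPSTT}, vectors with small coordinates are supplied by a lemma of Milman, whose usual proof we recall.

\begin{lemma}[\cite{Mil}]\label{milman}
Every subspace $F$ of $c_0$ of finite dimension $n\ge1$ contains a non-zero $x$ such that $\abs{x(i)}=\norm{x}_\infty$ for at least $n$ indices~$i$.
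\end{lemma}

\begin{proof}
Let $x$ be an extreme point of the unit ball of~$F$, and let $M=\{i\mid\abs{x(i)}=1\}$. If $M$ has fewer than $n$ elements, some non-zero $z\in F$ vanishes on~$M$. Since $\sup_{i\notin M}\abs{x(i)}<1$, both $x+tz$ and $x-tz$ lie in the ball for small $t>0$, a contradiction.
\end{proof}

One factorization now gives both Theorem~3.1 and Theorem~3.5 of~\cite{KPSTT}.

\begin{theorem}\label{FSS}
Let $X$ and $Y$ be subspaces of $d_{w,p}$ and $T\in L(X,Y)$. If $T$ is not finitely strictly singular, then the identity of $\ell_p$ factors through~$T$. Hence $T$ is strictly singular if and only if it is finitely strictly singular.
\end{theorem}

\begin{proof}
There is $c>0$ such that, for each~$n$, the inequality $\norm{Tx}\ge c\norm{x}$ holds on some $3n$-dimensional subspace of~$X$. The conditions $x(i)=(Tx)(i)=0$ for $i\le n$ cut out a further subspace of dimension at least~$n$. Apply Lemma~\ref{milman} to its image under~$T$. In view of Remark~\ref{counting}, we obtain $x_n$ in this further subspace with
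$$
\norm{Tx_n}=1\qquad\text{and}\qquad\norm{Tx_n}_\infty\le s_n^{-1/p}.
$$
Both $(x_n)$ and $(Tx_n)$ are seminormalized and coordinate-wise null. Use Remark~\ref{upper} for $(x_n)$, and then Lemma~\ref{key}\eqref{key-flat}, with $\varepsilon_n=s_n^{-1/p}$, for the corresponding subsequence of $(Tx_n)$. We get $A\in L(\ell_p,X)$ and $B\in L(d_{w,p},\ell_p)$ with $Af_k=x_{n_k}$ and $BTx_{n_k}=f_k$. Thus $BTA$ is the identity of~$\ell_p$.

In particular, $T$ is not strictly singular. Conversely, finitely strictly singular operators are strictly singular by definition.
\end{proof}

\begin{corollary}\label{middle}
$J^{\ell_p}$ is the least ideal not contained in $\mathcal{SS}$, and $J^{\ell_p}\subseteq\mathcal{SS}_{d_{w,p}}$.
\end{corollary}

\begin{proof}
A sum of two members of $J^{\ell_p}$ factors through the identity of $\ell_p\oplus\ell_p\simeq\ell_p$, so $J^{\ell_p}$ is an ideal. If $T\notin\mathcal{SS}$, every member of $J^{\ell_p}$ factors through $T$ by Theorem~\ref{FSS}. The same theorem, applied to the identity of~$d_{w,p}$, gives
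\begin{equation}\label{retract}
A_0\in L(\ell_p,d_{w,p}),\qquad B_0\in L(d_{w,p},\ell_p),\qquad B_0A_0=I_{\ell_p}.
\end{equation}
The projection $A_0B_0$ belongs to $J^{\ell_p}\setminus\mathcal{SS}$.

For the last inclusion, by~\eqref{description} it is enough to show that $Be_n\to0$ for every $B\in L(d_{w,p},\ell_p)$. If this fails, Lemma~\ref{hump} gives an invertible $U\in L(\ell_p)$ and a subsequence for which the vectors $U^{-1}Be_{n_k}$ are disjoint and have norms at least some $\delta>0$. Summing over $k\le m$, we get $m\delta^p\le\norm{U^{-1}B}^ps_m$ for all~$m$, which is impossible.
\end{proof}

\section{Operators factorable through the formal identity}\label{sec-bottom}

It remains to prove Theorem~\ref{main}\eqref{main-bottom}. For the following proposition we keep the short arguments of \cite[Proposition~4.1 and Theorem~4.3]{KPSTT}.

\begin{proposition}\label{j-ideal}
The set $J^j$ is an ideal, and $j$ is finitely strictly singular. In particular, $J^j\subseteq J^{\ell_p}\cap\mathcal{SS}$.
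\end{proposition}

\begin{proof}
For the first claim only addition needs checking. We have $B_1jA_1+B_2jA_2=BjA$, where $Ax$ carries $A_1x$ on the odd coordinates and $A_2x$ on the even ones, and $By=B_1\bigl((y(2i-1))_i\bigr)+B_2\bigl((y(2i))_i\bigr)$.

By Lemma~\ref{milman}, each $n$-dimensional subspace of $\ell_p$ contains a unit vector $x$ with $\norm{x}_\infty^p\le1/n$. Splitting the first sum in~\eqref{norm} at~$n$ gives $\norm{jx}^p\le s_n/n+w_n$, and this bound tends to zero.
\end{proof}

The next theorem has a known analogue for operators from $\ell_p$ to~$\ell_q$, $p<q$; see~\cite{SSTT}. The factorization was obtained under additional assumptions on $w$ or on $T$ in \cite[Theorems 4.7 and~4.11]{KPSTT}. Those assumptions serve to produce a complemented sequence equivalent to $(e_n)$, which Lemma~\ref{key} makes unnecessary.

\begin{theorem}\label{noncompact}
An operator $T\in L(d_{w,p})$ is non-compact if and only if $j$ factors through~$T$.
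\end{theorem}

\begin{proof}
The condition is sufficient because $j$ is not compact. If $T$ is not compact, there is a bounded sequence $(z_n)$ with $\inf_{m\ne n}\norm{Tz_m-Tz_n}>0$. By a diagonal argument, we may assume that $(z_n)$ and $(Tz_n)$ converge in each coordinate. Put $x_n=z_{2n}-z_{2n-1}$. Then $(x_n)$ and $(Tx_n)$ are seminormalized and coordinate-wise null. Remark~\ref{upper}, followed by Lemma~\ref{key}\eqref{key-all}, gives $A\in L(\ell_p,d_{w,p})$ and $B\in L(d_{w,p})$ with $Af_k=x_{n_k}$ and $BTx_{n_k}=e_k$. Thus $BTA=j$.
\end{proof}

\begin{corollary}
$J^j$ is the least ideal not contained in~$\mathcal K$.
\end{corollary}

\begin{proof}
By Theorem~\ref{noncompact}, every member of $J^j$ factors through every non-compact operator in $L(d_{w,p})$. In the notation of~\eqref{retract}, $jB_0\in J^j$ is not compact, because $jB_0A_0=j$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

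\section{Strictly singular operators into $d_{w,1}$}

The results of this section are not needed for Theorem~\ref{main}. They show that Lemma~\ref{key} also yields Theorem~3.6, Corollary~6.7, and Theorem~6.12 of~\cite{KPSTT}. For an operator $T$ from a Banach space $X$ to~$d_{w,1}$, put
$$
\rho_T(\varepsilon)=\sup_{\norm{x}\le1}\bignorm{\abs{Tx}\wedge\varepsilon}.
$$
Condition~\eqref{w-rho} below plays the role of the almost lengthwise boundedness used in~\cite{KPSTT}.

\begin{theorem}\label{wc}
For $T\in L(X,d_{w,1})$, the following are equivalent:
\begin{enumerate}
\item\label{w-ss} $T$ is strictly singular;
\item\label{w-rho} $\rho_T(\varepsilon)\to0$ as $\varepsilon\to0$;
\item\label{w-wc} $T$ is weakly compact.
\end{enumerate}
\end{theorem}

\begin{proof}
Any sequence in the unit ball of $X$ has a subsequence $(x_n)$ for which $(Tx_n)$ converges coordinate-wise. The limit $y$ lies in $c_0$ by Remark~\ref{counting}, and in $d_{w,1}$ by~\eqref{norm} and Fatou's lemma. So $y_n=Tx_n-y$ is bounded and coordinate-wise null. Since $t\mapsto\min\{\abs{t},\varepsilon\}$ is subadditive,
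\begin{equation}\label{shift}
\Bigl\lvert\,\bignorm{\abs{y_n}\wedge\varepsilon}-\bignorm{\abs{Tx_n}\wedge\varepsilon}\,\Bigr\rvert
\le\bignorm{\abs{y}\wedge\varepsilon}.
\end{equation}
The right-hand side tends to zero with $\varepsilon$ by dominated convergence.

\eqref{w-ss}$\Rightarrow$\eqref{w-rho} If \eqref{w-rho} fails, we can choose $(x_n)$ as above and $\varepsilon_n\to0$ with $\inf_n\bignorm{\abs{Tx_n}\wedge\varepsilon_n}>0$. By~\eqref{shift} and Lemma~\ref{key}\eqref{key-flat}, $By_{n_k}=f_k$ for some $B\in L(d_{w,1},\ell_1)$. Define $A\in L(\ell_1,X)$ by $Af_k=x_{n_{2k}}-x_{n_{2k-1}}$. Then $BTAf_k=f_{2k}-f_{2k-1}$, so $BTA$ is bounded below and $T$ is not strictly singular.

\eqref{w-rho}$\Rightarrow$\eqref{w-wc} Let $(x_n)$ be as above and $g\in d_{w,1}^*$. Since $g(e_n)\to0$, Lemma~\ref{small} and~\eqref{shift} give
$$
\limsup_n\abs{g(y_n)}\le\norm{g}\Bigl(\rho_T(\varepsilon)+\bignorm{\abs{y}\wedge\varepsilon}\Bigr)
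$$
for every $\varepsilon>0$. Hence $Tx_n\to y$ weakly, and $T$ is weakly compact by the Eberlein--\v Smulian theorem.

\eqref{w-wc}$\Rightarrow$\eqref{w-ss} If $T$ is weakly compact and bounded below on an infinite-dimensional subspace~$Z$, then $T(Z)$ is reflexive. But $T(Z)$ contains a copy of~$\ell_1$, by Theorem~\ref{FSS} applied to its identity operator.
\end{proof}

As in~\cite{KPSTT}, the approximations below are obtained by keeping the large entries in each column of a matrix.

\begin{corollary}\label{approx}
Let $A\in L(\ell_1,d_{w,1})$.
\begin{enumerate}
\item\label{a-ss} If $A$ is strictly singular, then it is a norm limit of operators $jS$ with $S\in L(\ell_1)$.
\item\label{a-pos} If $A$ and $B\in L(d_{w,1},\ell_1)$ are positive for the coordinate-wise order and $T=AB$ is strictly singular, then $T\in\overline{J^j}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Define $A_\varepsilon\in L(\ell_1,d_{w,1})$ by letting $A_\varepsilon f_n$ be the restriction of $Af_n$ to the coordinates where its modulus is at most~$\varepsilon$. By Remark~\ref{counting}, the vectors $(A-A_\varepsilon)f_n$ are bounded in~$\ell_1$. Hence $A-A_\varepsilon=jS_\varepsilon$ for some $S_\varepsilon\in L(\ell_1)$.

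In case~\eqref{a-ss}, $\norm{A-jS_\varepsilon}=\sup_n\norm{A_\varepsilon f_n}\le\rho_A(\varepsilon)$. In case~\eqref{a-pos}, we may assume that $\norm{B}\le1$. We have $0\le A_\varepsilon\le A$ and $\norm{A_\varepsilon z}_\infty\le\varepsilon\norm{z}_{\ell_1}$, so
$$
\abs{A_\varepsilon Bx}\le A_\varepsilon B\abs{x}\le\bigl(T\abs{x}\bigr)\wedge\varepsilon
\qquad\text{whenever }\norm{x}\le1.
$$
Thus $\norm{T-jS_\varepsilon B}\le\rho_T(\varepsilon)$. In both cases the bound tends to zero with $\varepsilon$ by Theorem~\ref{wc}.
\end{proof}

\end{document}
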